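# Testing Isomorphism of Trivalent Graphs in Polylogarithmic Quantum Depth

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that isomorphism of trivalent graphs, and more generally of graphs of maximum degree five, can be decided by uniform quantum circuits of polylogarithmic depth and quasipolynomial size. The same bounds hold for set stabilizers, string isomorphism and coset intersection in solvable permutation groups whose order has only small prime factors, and in particular in all 2-groups. Parallelizing these cases of Luks's isomorphism test has been an open problem since the 1980s. Our solution is quantum, and the classical problem remains open. As a byproduct, trivalent graph isomorphism is not P-hard unless every problem in P has quantum circuits of this kind.

## 1 Introduction

A graph is trivalent if each of its vertices has at most three neighbors. The isomorphism problem for a graph class asks whether two given members of the class differ only in the names of their vertices. Once this problem is known to be in P, the next question is whether it can be solved in parallel, that is, by circuits of polylogarithmic depth.

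For many classes the answer is yes, because even logspace suffices. Examples are trees [19], interval graphs [16], planar graphs [8] and graphs of bounded treewidth [10]. For circular-arc graphs, Chandoo [6] used flip sets to extend the logspace canonization of the Helly subclass [17] to all members without an induced 4-cycle. Krawczyk [18] later gave a linear-time algorithm for the whole class. All of these results rest on a decomposition tree or on an almost unique geometric representation.

Just beyond circular-arc graphs this kind of structure disappears. As is pointed out in [6], intersection graphs of pairs of intervals include all line graphs. Those of degree at most four therefore already encode trivalent graphs. For trivalent graphs Weisfeiler–Leman refinement fails [5], and the known polynomial-time tests descend from the group-theoretic algorithm of Luks [20].

The core of Luks's algorithm is the computation of a set stabilizer in a permutation 2-group. It treats the orbits one after another, and each step needs the group found in the previous one. Much of permutation group theory has been parallelized, including membership, derived series and pointwise stabilizers [22, 3]. So has isomorphism for graphs with bounded color classes [21]. Set stabilizers in 2-groups and trivalent graph isomorphism were left open by this line of work. The faster tests of Babai [2] and of Grohe, Neuen and Schweitzer [12] retain the sequential step. To our knowledge, no circuits of polylogarithmic depth and quasipolynomial size, classical or quantum, were known for either problem.

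In this article we construct such quantum circuits. They compute stabilizers for every action, itself computable in parallel, of a solvable permutation group whose order has only polylogarithmic prime factors (Theorem 10). They also decide isomorphism of graphs of maximum degree five (Theorem 15). We fall short of an NC algorithm in two ways: the circuits are quantum, and their size is quasipolynomial. Nor do we compute canonical forms.

Instead of running through the orbits, we climb a normal series of polylogarithmic length. For each member of the series we prepare a quantum state that identifies the orbit of the input under that member. Superpositions over the members of a series were used by Watrous [25]. The passage from one orbit state to the next and the decoding method of Lemma 4 are due to Friedl, Ivanyos, Magniez, Santha and Sen [11], who bound sequential running time for black-box groups. Our contribution is to arrange these steps so that no level ever runs or reverses the circuit of the level below. Sizes then multiply along the series, but depths only add. A parallel reduction from trivalent graphs to 2-groups appears to be known (compare [21, 3]); we prove the version that we need. Since only solvable groups occur, the limitations of Fourier sampling over symmetric groups [13] do not apply.

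Section 2 fixes the circuit model. Section 3 treats a single elementary abelian factor. Section 4 combines the factors of a solvable group, and Section 5 applies the result to graphs.

## 2 Preliminaries

Groups act from the left. A permutation group is given by generators, and a coset by one element together with generators of the group. If $G$ acts on a set containing $x$ and $y$, we write
$$\mathrm{Stab}_G(x)=\{g\in G \mid gx=x\},\qquad \mathrm{Trans}_G(x,y)=\{g\in G\mid gx=y\}.$$
The latter set is empty or a coset of the former. A group is *$P$-smooth* if no prime factor of its order exceeds $P$.

**Shallow Circuits.** Inputs have length polynomial in a parameter $n$. We call a family of circuits *shallow* if its $n$-th member has depth $(\log n)^{O(1)}$ and size $2^{(\log n)^{O(1)}}$, and can be constructed in space $(\log n)^{O(1)}$. Quantum circuits use a fixed universal set of gates. A problem is in *quasi-BQNC* if a shallow family of quantum circuits outputs a correct answer with probability $1-n^{-\omega(1)}$.

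We use the following standard conventions; see [15].

- Measurements can be deferred.
- A shallow classical circuit can be run reversibly, with its ancillas returned to zero, by a shallow quantum circuit. Control bits are distributed by trees of CNOT gates.
- For primes $p\le(\log n)^{O(1)}$ we treat the Fourier transform $|c\rangle\mapsto p^{-1/2}\sum_y\omega^{cy}|y\rangle$, where $\omega=e^{2\pi i/p}$, as an exact gate. In a finished circuit of size $S$, each such gate is replaced by a Solovay–Kitaev approximation with error $n^{-\log n}/S$. The circuit remains shallow.
- The swap test [4] accepts two equal states with probability $1$ and two orthogonal states with probability $1/2$. It is shallow on registers of quasipolynomial length.

**Fact 1.**

1. Ranks, null spaces and solutions of linear systems over $\mathbb F_p$ with $N$ entries can be computed by uniform classical circuits of depth $(\log Np)^{O(1)}$ and size $(Np)^{O(1)}$ [23].
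2. A solvable subgroup of $\mathrm{Sym}(n)$ has derived length $O(\log n)$ [9].
3. Given a subgroup of $\mathrm{Sym}(n)$, generating sets for all members of its derived series can be computed in NC. Their size is bounded by a fixed polynomial in $n$ [22, 3].

## 3 Erasure Trick

It is easy to prepare a superposition of pairs consisting of a group element and the correspondingly shifted input. The difficulty is to erase the group element. In this section we do so for elementary abelian groups.

Fix $2\le P\le(\log n)^{O(1)}$, a prime $p\le P$, and $1\le m\le n^{O(1)}$. Put
$$\varepsilon=2^{-n},\qquad \delta=\tfrac14P^{-m}\varepsilon^2,\qquad K=100P^5(m^P+n).$$
Note that $K$ is quasipolynomial in $n$.

**Definition 2.** Let $U$ be a subspace of $\mathbb F_p^m$. A *shift family* with stabilizer $U$ consists of unit vectors $\psi_c$ and unitaries $T_c$, for $c\in\mathbb F_p^m$, such that
$$T_{c'}\psi_c=\psi_{c+c'},\qquad \langle\psi_c|\psi_{c'}\rangle=\begin{cases}1&\text{if } c-c'\in U,\\0&\text{otherwise.}\end{cases}$$
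Its *shift gate* is the unitary $|c\rangle\otimes\varphi\mapsto|c\rangle\otimes T_c\varphi$.

The vectors $\psi_c$ will occupy quasipolynomially many qubits. A *stage* is a circuit that consists of a shallow part and a constant number of layers of shift gates and their inverses. A stage receives copies of the vectors $\psi_c$ as input. It has no access to the circuit that prepared them.

The first lemma is the usual Fourier sampling argument [24, 14].

**Lemma 3.** *There is a stage that, given $K$ copies of $\psi_0$, outputs a basis of $U$ with probability at least $1-\delta$.*

*Proof.* From each copy prepare $p^{-m/2}\sum_c|c\rangle\otimes\psi_c$. Apply the Fourier transform to the first register and measure it. The outcome $y$ has probability $p^{-m}\sum_{u\in U}\omega^{y\cdot u}$, so it is uniformly distributed on $U^\perp$.

A fixed vector outside $U$ is orthogonal to all $K$ outcomes with probability $p^{-K}$. Hence the null space of the outcomes equals $U$ except with probability at most $p^{m-K}\le\delta$. ∎

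Given $U$, let $W$ be spanned by those unit vectors $e_j$ that do not lie in $U+\langle e_1,\dots,e_{j-1}\rangle$. This is a complement of $U$, and it can be found by parallel rank computations. The vectors $\psi_b$ with $b\in W$ are orthonormal. In the next two lemmas $W$ is known and is supplied by classical control bits.

**Lemma 4.** *There is a stage that, for every $b\in W$, given $K$ copies of $\psi_b$ and $K$ copies of $\psi_0$, outputs $b$ with probability at least $1-\delta$.*

*Proof.* Identify $W$ with $\mathbb F_p^k$, where we may assume $k\ge1$. Group the input into $K$ pairs $\psi_0\otimes\psi_b$. Half of the pairs are used, in parallel, for the following trial.

Prepare a uniform superposition over $(c,t)\in W\times\{0,1\}$. If $t=1$, exchange the two members of the pair. Then apply $T_c$ to the first member and $T_{-c}$ to the second. Write $\theta_c=\psi_c\otimes\psi_{b-c}$. The pair is now $\theta_c$ if $t=0$ and $\theta_{c+b}$ if $t=1$, so the state is
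$$\frac1{\sqrt{2|W|}}\sum_{c\in W}\bigl(|c,0\rangle+|c-b,1\rangle\bigr)\otimes\theta_c .$$
Apply the Fourier transform to the register of $c$ and the Hadamard gate to that of $t$, and measure both. The $\theta_c$ are orthonormal, so the outcome $(y,1)$ has probability
$$\frac{|1-\omega^{-y\cdot b}|^2}{4|W|}=\frac{\sin^2(\pi\,y\cdot b/p)}{|W|}.$$
This is zero if $y\cdot b=0$, and at least $4/(p^2|W|)$ otherwise.

Let $q$ be an unknown homogeneous polynomial of degree $p-1$ in $k$ variables. For each outcome $(y,1)$ impose the equation $q(y)=1$. This is a linear system in at most $m^{p-1}$ coefficients. Suppose that $b\ne0$. Then $q_b(y)=(y\cdot b)^{p-1}$ is a solution, and we show that it is almost surely the only one.

Fix $q\neq q_b$ and put $r=q-q_b$. Change coordinates so that $y\cdot b=y_1$. Since $r$ is homogeneous and nonzero, $r(1,y_2,\dots,y_k)$ is a nonzero polynomial of degree at most $p-1$. By the Schwartz–Zippel lemma it is nonzero on at least a $1/p$ fraction of its arguments. Thus at least a $1/p^2$ fraction of all $y$ satisfy both $y\cdot b\ne0$ and $r(y)\ne0$. Each trial therefore rules out $q$ with probability at least $4/p^4$. The probability that some $q\ne q_b$ survives all $K/2$ trials is at most
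$$p^{m^{p-1}}e^{-2K/p^4}\le\delta/2 .$$

From $q_b$ we recover the line spanned by $b$. Choose the least $j$ with $q_b(e_j)\ne0$. For each $i$ there is exactly one $a_i\in\mathbb F_p$ with $q_b(e_i-a_ie_j)=0$, namely $a_i=b_i/b_j$. So $b$ is one of the $p$ multiples of $a=(a_1,\dots,a_k)$. If any of these steps fails, put $a=0$. When $b=0$, it is a multiple of $a$ in any case.

Finally, test each of the $p$ candidates $b'$ with $\lfloor K/2p\rfloor$ of the unused pairs, by swap tests between $T_{b'}\psi_0$ and $\psi_b$. Output the first candidate that passes all of its tests. The correct candidate always passes. Some wrong candidate passes with probability at most $p\,2^{-\lfloor K/2p\rfloor}\le\delta/2$.

The procedure uses two layers of shift gates, and its classical part is shallow by Fact 1. ∎

**Lemma 5.** *There is a stage that maps $2K$ copies of $\psi_0$ to a vector within distance $\varepsilon$ of*
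$$\Bigl(|W|^{-1/2}\sum_{b\in W}\psi_b^{\otimes K}\Bigr)\otimes\psi_0^{\otimes K},$$
*with all ancillas equal to zero.*

*Proof.* Prepare a uniform superposition over $b\in W$ and apply $T_b$ to the first $K$ copies in parallel. This gives
$$|W|^{-1/2}\sum_{b\in W}|b\rangle\otimes v_b,\qquad\text{where } v_b=\psi_b^{\otimes K}\otimes\psi_0^{\otimes K}\otimes|0\rangle .$$
Let $D$ be the stage of Lemma 4 with its measurements deferred. Apply $D$, subtract its output from the register holding $b$, and apply $D^{-1}$.

For a fixed $b$, the component of $Dv_b$ whose output differs from $b$ has norm at most $\sqrt\delta$. On the remaining component the subtraction sets the register to zero. Hence $|b\rangle\otimes v_b$ is mapped to within $2\sqrt\delta$ of $|0\rangle\otimes v_b$. By the triangle inequality the total error is at most $2\sqrt{|W|\delta}\le\varepsilon$. ∎

The inverse $D^{-1}$ in this proof undoes only the decoding. The preparation of $\psi_0$ is never undone. If it were, the depth would double with every level of the next section.

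## 4 Solvable Groups and Orbit States

Throughout this section $G\le\mathrm{Sym}(n)$ is solvable and $P$-smooth, where $2\le P\le(\log n)^{O(1)}$. It acts on a set of words of length $n^{O(1)}$, and the image $gz$ can be computed from $g$ and $z$ in NC. We call this an *NC action*. We fix a word $x$ and put $H=\mathrm{Stab}_G(x)$.

**Lemma 6.** *A shallow classical circuit computes $m=n^{O(1)}$ generators for each member of a chain*
$$G=G_0\ge G_1\ge\dots\ge G_\ell=1$$
*of normal subgroups of $G$. Here $\ell=O(P\log^2n)$, and each $G_i/G_{i+1}$ is abelian of exponent dividing a prime $p_i\le P$. The numbers $m$, $\ell$ and $p_i$ depend only on $n$ and $P$.*

*Proof.* Let $E$ be the product, over all primes $q\le P$, of the largest power of $q$ not exceeding $n$. Every cycle length of an element of $G$ divides $E$, and hence so does the order of the element. Write $E=q_1\cdots q_t$ as a product of $t\le P\log n$ primes.

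Compute the derived series by Fact 1. Between consecutive members $D=\langle S\rangle$ and $D'$ insert the groups
$$\langle D',\ s^{q_1\cdots q_k}\mid s\in S\rangle\qquad(0\le k\le t).$$
The powers are found by repeated squaring. Since $D/D'$ is abelian, the $k$-th group is the preimage of the subgroup of all $(q_1\cdots q_k)$-th powers in $D/D'$. It is therefore normal in $G$, it equals $D'$ for $k=t$, and consecutive quotients have exponent dividing a prime $q_k$. Trivial factors and identity generators serve as padding. ∎

We use $K$, $\varepsilon$ and $\delta$ from Section 3 for these values of $P$ and $m$. The group $G$ acts on tuples of words entrywise.

**Definition 7.** Define sets $F_i$ of tuples of $K^{\ell-i}$ words by
$$F_\ell=\{x\},\qquad F_i=\bigcup_{g\in G_i}(gF_{i+1})^K ,$$
where the exponent denotes a Cartesian power. The *orbit state* $|F_i\rangle$ is the uniform superposition over $F_i$.

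For a level $i<\ell$ with generators $s_1,\dots,s_m$ and for $c\in\mathbb F_{p_i}^m$, write $s^c=s_1^{c_1}\cdots s_m^{c_m}$. The map $c\mapsto s^cG_{i+1}$ is a homomorphism onto $G_i/G_{i+1}$. Since $G_{i+1}H$ is a group, the set
$$U_i=\{c\mid s^c\in G_{i+1}H\}$$
is a subspace. Let $W_i$ be its complement as chosen in Section 3.

**Lemma 8.**

1. *For $g\in G$ we have $gF_i=F_i$ if $g\in G_iH$, and $gF_i\cap F_i=\emptyset$ otherwise.*
2. *For $i<\ell$, the vectors $\psi_c=s^c|F_{i+1}\rangle$ and the maps $T_c=s^c$ form a shift family with stabilizer $U_i$. Moreover,*
$$|F_i\rangle=|W_i|^{-1/2}\sum_{b\in W_i}\psi_b^{\otimes K}.$$

*Proof.* (1) By definition $F_i$ is invariant under $G_i$. Invariance under $h\in H$ follows by downward induction on $i$, because $hgF_{i+1}=(hgh^{-1})F_{i+1}$ and $G_i$ is normal.

All entries of the tuples in $F_i$ lie in the orbit $G_ix$. All entries of those in $gF_i$ lie in $gG_ix=G_igx$. These two orbits are disjoint unless $g\in G_iH$.

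(2) The elements $s^{c'}s^c$ and $s^{c+c'}$ differ by an element of $G_{i+1}$, which fixes $|F_{i+1}\rangle$. Thus $T_{c'}\psi_c=\psi_{c+c'}$. The inner products are given by (1).

The distinct sets $gF_{i+1}$ with $g\in G_i$ are the sets $s^bF_{i+1}$ with $b\in W_i$. They are pairwise disjoint and of equal size. Their $K$-th powers therefore partition $F_i$ into parts of equal size, which gives the formula. ∎

The shift gates of these families are shallow. First compute $g=s^c$ and $g^{-1}$ by balanced multiplication, and distribute them to all entries of the tuple. For each entry $z$, write $gz$ into a fresh register, clear $z$ by computing $g^{-1}(gz)$, and exchange the two registers. Finally uncompute $g$ and $g^{-1}$. There are at most $K^\ell=2^{(\log n)^{O(1)}}$ entries. Consequently, the depth of a stage is bounded by one fixed power of $\log n$ on all levels.

**Lemma 9.** *Suppose that $U_j$ is known for all $j$ with $i\le j<\ell$. Then $\ell-i$ layers of stages, applied to $(2K)^{\ell-i}$ copies of $x$, produce a vector within distance $((2K)^{\ell-i}-1)\varepsilon$ of $|F_i\rangle\otimes\gamma_i$, for some unit vector $\gamma_i$.*

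*Proof.* For $i=\ell$ there is nothing to do. For $i<\ell$, run $2K$ instances of the circuit for level $i+1$ side by side. Then apply the stage of Lemma 5 to their first tensor factors.

On exact copies of $|F_{i+1}\rangle$, this stage yields $|F_i\rangle$ tensored with a fixed vector, up to error $\varepsilon$, by Lemma 8. The total error is at most
$$2K\bigl((2K)^{\ell-i-1}-1\bigr)\varepsilon+\varepsilon\le\bigl((2K)^{\ell-i}-1\bigr)\varepsilon.\qquad ∎$$

**Theorem 10.** *Let $P\le(\log n)^{O(1)}$. For NC actions of solvable $P$-smooth subgroups $G$ of $\mathrm{Sym}(n)$, computing $\mathrm{Stab}_G(x)$ and $\mathrm{Trans}_G(x,y)$ is in quasi-BQNC. The number of generators returned is bounded by a fixed polynomial in $n$.*

*Proof.* We compute $H$ in two phases.

The first phase determines $U_{\ell-1},\dots,U_0$ in this order. To find $U_i$, prepare $K$ fresh copies of $|F_{i+1}\rangle$ by Lemma 9 and apply Lemma 3.

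The second phase treats, in parallel, every level $i$ and every basis vector $c$ of $U_i$. Start with $g=s^c\in G_i\cap G_{i+1}H$. For $j=i+1,\dots,\ell-1$ we move $g$ from $G_jH$ into $G_{j+1}H$ as follows.

Since $g\in G_jH$ and $H$ fixes $|F_{j+1}\rangle$, the state $g|F_{j+1}\rangle$ equals $\psi_b$ for exactly one $b\in W_j$. Here and in the rest of this step, the shift family and the generators are those of level $j$. Prepare $2K$ copies of $|F_{j+1}\rangle$, apply $g$ to half of them, and find $b$ by Lemma 4. Replace $g$ by $(s^b)^{-1}g$. The new element fixes $|F_{j+1}\rangle$, so it lies in $G_{j+1}H$ by Lemma 8.

Each replacement multiplies $g$ by an element of $G_j\le G_{i+1}$. The final element therefore lies in $H\cap G_i$, and it belongs to the same coset of $G_{i+1}$ as the initial one.

The initial elements of level $i$ generate $(G_i\cap G_{i+1}H)/G_{i+1}$, which contains the image of $H\cap G_i$. By downward induction, the final elements of all levels from $i$ onward generate $H\cap G_i$. In particular, all final elements together generate $H$. There are at most $\ell m$ of them.

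Each phase has at most $\ell$ rounds, and each round has at most $\ell+1$ layers of stages. The depth is thus $\ell^2(\log n)^{O(1)}$, and the size is $(2K)^{O(\ell)}=2^{(\log n)^{O(1)}}$. There are polynomially many applications of Lemmas 3 and 4. Provided that all earlier ones succeeded, each fails with probability at most
$$\delta+2(2K)^{\ell+1}\varepsilon=2^{-n+(\log n)^{O(1)}}.$$
Approximating the Fourier gates adds $n^{-\omega(1)}$ to the error.

For transporters, let the wreath product $G\wr S_2\le\mathrm{Sym}(2n)$ act on pairs of words. This group is again solvable and $P$-smooth. The set $\mathrm{Trans}_G(x,y)$ is nonempty exactly if some generator of the stabilizer of $(x,y)$ lies outside $G\times G$. Such a generator has the form $(z_0,z_1)\mapsto(g'z_1,gz_0)$ with $gx=y$. Then $\mathrm{Trans}_G(x,y)=gH$. ∎

**Corollary 11.** *For solvable groups $G,G'\le\mathrm{Sym}(n)$ that are $(\log n)^{O(1)}$-smooth, the following problems are in quasi-BQNC:*

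1. *set stabilizers in $G$, and isomorphism of strings, binary relations and hypergraphs under $G$;*
2. *the centralizer in $G$ of a permutation, and conjugacy of two permutations under $G$;*
3. *the coset intersection $G\cap\sigma G'$ for $\sigma\in\mathrm{Sym}(n)$.*

*Proof.* The actions in (1) and (2) are NC actions, where a hypergraph is stored as the sorted list of its edges. For (3), let $G\times G'$ act on $\mathrm{Sym}(n)$ by $(g,g')\pi=g\pi g'^{-1}$. The first components of the pairs that map the identity to $\sigma$ form $G\cap\sigma G'$. ∎

## 5 Graphs of Degree at Most Five

Luks's reduction to permutation groups adds one distance layer at a time, which can take linearly many rounds. We double the radius instead, and do so around all edges at once.

Let $X$ be a graph with $n$ vertices and maximum degree at most five. A *dart* is an ordered pair $e=(u,v)$ of adjacent vertices, and $v$ is its *head*.

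**Definition 12.** For $r\ge1$, the *ball* $B_r(e)$ is the subgraph formed by all edges that have an endpoint at distance less than $r$ from the head of $e$. Let $\mathrm{Iso}_r(e,e')$ be the set of isomorphisms from $B_r(e)$ to $B_r(e')$ that map $e$ to $e'$. Put $\mathrm{Aut}_r(e)=\mathrm{Iso}_r(e,e)$.

The following observation is classical; see [20].

**Lemma 13.** *The order of $\mathrm{Aut}_r(e)$ has no prime factor other than $2$ and $3$.*

*Proof.* Let $e=(u,v)$. List the vertices of the ball, starting with $u$ and $v$, so that each further vertex $w$ has an earlier neighbor $w'$. Then $w'$ itself has a neighbor that precedes $w$.

The pointwise stabilizer of all vertices before $w$ fixes $w'$ and this neighbor. It can therefore move $w$ to at most four vertices. The group order is the product of these orbit lengths. ∎

By Burnside's theorem, every group of such an order is solvable, so Theorem 10 applies to it. The theorem also handles cosets: the elements of $\sigma G$ that map $x$ to $y$ form the set $\sigma\,\mathrm{Trans}_G(x,\sigma^{-1}y)$.

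**Lemma 14.** *Given the sets $\mathrm{Iso}_r(f,f')$ for all pairs of darts, the sets $\mathrm{Iso}_{2r}(e,e')$ for all pairs of darts can be computed in NC with two rounds of transporter queries. Each query concerns an NC action of a 3-smooth permutation group of degree $n^{O(1)}$.*

*Proof.* Define the *type* of a dart $f$ as the first dart $f'$ with $\mathrm{Iso}_r(f,f')\ne\emptyset$. Let $A(e)$ be the set of darts of $B_r(e)$. Their heads are exactly the vertices at distance at most $r$ from the head of $e$. It follows that
$$B_{2r}(e)=\bigcup_{f\in A(e)}B_r(f).\tag{$*$}$$

In the first round we compute, for all $e$ and $e'$, the set $C(e,e')$ of those $g\in\mathrm{Iso}_r(e,e')$ that preserve the types of all darts in $A(e)$. This is a string isomorphism problem for the group $\mathrm{Aut}_r(e)$.

Next, take a separate copy of each ball on the right side of $(*)$:
$$\Omega(e)=\{(f,z)\mid f\in A(e),\ z\in V(B_r(f))\}.$$
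Let $C^*(e,e')$ consist of all bijections $\Omega(e)\to\Omega(e')$ of the form
$$(f,z)\mapsto(gf,h_fz),\qquad g\in C(e,e'),\quad h_f\in\mathrm{Iso}_r(f,gf).$$

The group $C^*(e,e)$ has the normal subgroup $\prod_{f\in A(e)}\mathrm{Aut}_r(f)$ with quotient $C(e,e)$. It is 3-smooth by Lemma 13. It is generated by the generators of the groups $\mathrm{Aut}_r(f)$ together with one lift of each generator of $C(e,e)$. To lift $g$, take for $h_f$ the stored element of $\mathrm{Iso}_r(f,gf)$, which exists because $g$ preserves types. Likewise, $C^*(e,e')$ is empty or a coset of $C^*(e,e)$, and a representative is obtained by lifting an element of $C(e,e')$.

Call two elements of $\Omega(e)$ *equivalent* if their second components agree. In the second round we compute the elements of $C^*(e,e')$ that map this equivalence relation onto the corresponding relation on $\Omega(e')$. We claim that the maps they induce on equivalence classes are exactly the elements of $\mathrm{Iso}_{2r}(e,e')$.

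By $(*)$, such an element induces a bijection $\pi$ from $V(B_{2r}(e))$ to $V(B_{2r}(e'))$ that agrees with $h_f$ on each $B_r(f)$. Every edge of $B_{2r}(e)$ lies in some $B_r(f)$, so $\pi$ maps edges to edges. The same argument applies to $\pi^{-1}$. Since $ge=e'$, the map $h_e$ sends $e$ to $e'$. Hence $\pi\in\mathrm{Iso}_{2r}(e,e')$.

Conversely, let $\pi\in\mathrm{Iso}_{2r}(e,e')$. Every path of length at most $r$ that starts at the head of a dart $f\in A(e)$ lies inside $B_{2r}(e)$. Thus $B_r(f)$ is the same whether it is formed in $X$ or in $B_{2r}(e)$, and likewise for $e'$. So $\pi$ restricts to maps $h_f\in\mathrm{Iso}_r(f,\pi f)$ for all $f\in A(e)$. In particular $\pi$ preserves types, and $g=h_e$ belongs to $C(e,e')$. The resulting element of $C^*(e,e')$ respects the equivalence relations and induces $\pi$.

Passing to induced maps is a homomorphism. It therefore turns the generators and the representative found in the second round into a description of $\mathrm{Iso}_{2r}(e,e')$. ∎

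**Theorem 15.** *The isomorphism problem for graphs of maximum degree at most five is in quasi-BQNC. An isomorphism, if one exists, can be found within the same bounds.*

*Proof.* Let $X$ be the disjoint union of the two input graphs. The balls $B_1(e)$ are stars with at most five edges, so the sets $\mathrm{Iso}_1(e,e')$ can be listed directly.

Apply Lemma 14 a total of $\lceil\log_2 n\rceil$ times and answer its queries by Theorem 10. We pad each query with fixed points so that its degree is at least $n$. All degrees are bounded by one polynomial in $n$. By the last assertion of Theorem 10, so is the number of generators in every round. The circuit is therefore shallow. It makes polynomially many queries, so its error probability is $n^{-\omega(1)}$.

At the end $r\ge n$, and $B_r(e)$ is the connected component of $e$. Two components with edges are isomorphic exactly if $\mathrm{Iso}_r(e,e')\ne\emptyset$ for some dart $e$ of the first and some dart $e'$ of the second.

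The input graphs are isomorphic exactly if they have equally many isolated vertices and equally many components of each isomorphism type. In that case we pair the components of each type in the order of their least vertices and combine the stored isomorphisms. All of this can be done in NC. ∎

**Corollary 16.** *If trivalent graph isomorphism or the set stabilizer problem for 2-groups is P-hard under NC reductions, then every problem in P is in quasi-BQNC.*

*Proof.* Compose the reduction with the circuits of Theorem 15 or Corollary 11. ∎

## 6 Further Research

Whether trivalent graph isomorphism is in NC, or even in polylogarithmic space, remains open. A classical version of our argument cannot treat the group action as a black box, since Lemma 3 then includes Simon's problem [24]. If no classical version exists,this is a natural problem in P that quantum computers can parallelize and classical computers cannot. The known parallel quantum circuits for factoring [7] have polynomial size, and it would be good to achieve that here as well. The obstacle is the factor $2K$ per level in Lemma 9.

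The degree bound is needed for Lemma 13. From degree six on, powers of nonabelian simple groups can occur as factors of the normal series. To our knowledge, only subexponential algorithms are known for the related hidden subgroup problems [1]. Similarly, a version of Lemma 4 for large primes would extend Theorem 10 to all solvable groups. Finally, orbit states identify an orbit without selecting an element of it. We do not know how to obtain a classical canonical form of a trivalent graph in polylogarithmic depth and quasipolynomial size.
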